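\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\title{The sharp modulus of continuity in Pesin theory on the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\omu{{\overline{\mu}}}
\newcommand\Supp{\mathrm{Supp}}
\newcommand\osc{\mathrm{osc}}
\newcommand\Leb{\mathrm{Leb}}
\newcommand\cP{\mathcal{P}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\begin{abstract}
For piecewise monotone interval maps, the entropy formula characterises absolute continuity with respect to a conformal measure whenever the modulus of continuity $\omega$ of the potential satisfies $\int_0^1\omega(r)^2\log(1/r)\,dr/r<\infty$. Logarithmic singularities are allowed. The condition is strictly weaker than Dini's and is optimal. It is also the exact condition under which every expanding circle map with $\omega$-continuous derivative has an absolutely continuous invariant probability measure.
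\end{abstract}
\maketitle

\section{Introduction}

We determine how much regularity is needed for the entropy formula to characterise absolutely continuous measures on the interval. For Lebesgue measure, this characterisation goes back to Ledrappier \cite{L}. Dobbs \cite[Theorem 6]{D2}, building on \cite{D1}, proved it for conformal measures of potentials $\phi+t\log|Df|$, where $\phi$ is H\"older and $f$ is a \emph{weak piecewise monotone cusp map}. Such a map has finitely many diffeomorphic branches, on each of which $Df$ is H\"older where $|Df|\le2$ and $1/Df$ is H\"older where $|Df|\ge1/2$. Our main result, Theorem~\ref{thm:main}, weakens the hypothesis on $\phi$ and dispenses with differentiability of $f$ and with finiteness of the number of branches. Theorem~\ref{thm:sharp} shows that the new hypothesis on $\phi$ is optimal, and that the one on $Df$ cannot be weakened at all when critical points are present.

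The weakest condition on a modulus of continuity previously known to suffice in results of this kind is, to our knowledge, Dini's. See Walters \cite{W} and Fan and Jiang \cite{FJ} for expanding systems, and Ding, Gan and Tong \cite{DGT} for diffeomorphisms with a dominated splitting. Continuity alone is not enough \cite{GS,Q}, and Ounesli \cite{O} raised the question of whether Dini's condition is the cut-off for existence of absolutely continuous invariant measures. It is the cut-off in Liv\v{s}ic's theorem \cite{JZ}. Results beyond it, under square-summability conditions, are known for special potentials: normalised ones \cite{JO}, those of product type \cite{CDLS}, and long-range interactions in a subcritical or high-temperature regime \cite{JOP,EFMV}. These use the structure of the potential, and are independent of what follows.

All sets, functions and measures are Borel.

\begin{dfn}
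Let $\cP=\{I_j\}$ be a finite or countable family of disjoint open subintervals (\emph{branches}) of a compact interval $I$. A map $f:\bigcup I_j\to I$ is \emph{piecewise monotone} if it is continuous and strictly monotone on each branch. Given $\psi:\bigcup I_j\to\R$, a measure $m$ on $I$, possibly infinite, is \emph{$\psi$-conformal} if
$$m(f(B))=\int_Be^\psi\,dm$$
for each set $B$ contained in a branch. It is \emph{$\psi$-subconformal} if this holds with $\le$.
\end{dfn}

A \emph{modulus} is a continuous, non-decreasing, concave function $\omega$ on $[0,\infty)$ which vanishes only at $0$. It is \emph{Dini} if $\int_0^1\omega(r)\,dr/r<\infty$. Our condition is
\begin{equation}\tag{S}
\int_0^1\omega(r)^2\log\frac1r\,\frac{dr}r<\infty.
\end{equation}
For any $c>0$, monotonicity shows that $\omega$ is Dini if and only if the sequence $2^j\omega(e^{-c2^j})$ is summable, and satisfies (S) if and only if it is square-summable. For example, a modulus equal to $(\log\frac1r)^{-1}(\log\log\frac1r)^{-\alpha}$ near $0$ is Dini when $\alpha>1$ and satisfies (S) when $\alpha>1/2$.

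\begin{dfn}
A function $\phi$ is \emph{$\omega$-regular} if there are $C>0$ and a finite measure $\lambda$ on $I$ with $|\phi(x)-\phi(x')|\le C\omega(\lambda([x,x']))$ whenever $x<x'$ lie in one branch. A function $u:\bigcup I_j\to(0,\infty)$ is of \emph{cusp type} if $u/(1+u)$ is $r^\epsilon$-regular for some $\epsilon\in(0,1]$.
\end{dfn}

When $\lambda$ is Lebesgue measure we say \emph{$\omega$-continuous}. Other choices of $\lambda$ show that functions of bounded $p$-variation are $r^{1/p}$-regular. For a weak cusp map, $|Df|$ is of cusp type.

\begin{dfn}
An \emph{induced Markov map} for $(f,m)$ consists of an open interval $U$ with $0<m(U)<\infty$, disjoint intervals $U_i\subset U$ with $m(U\setminus\bigcup U_i)=0$, and homeomorphisms $G=f^{n_i}:U_i\to U$ such that $|f^{n_i-j}(U_i)|\le Ke^{-cj}$ for $0\le j\le n_i$ and some constants $K,c>0$. It \emph{generates} $\mu$ if $\mu=\sum_i\sum_{j<n_i}f^j_*(\nu|_{U_i})$ for a finite $G$-invariant measure $\nu\ll m$.
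\end{dfn}

\begin{thm}\label{thm:main}
Let $f$ be piecewise monotone and let $\mu$ be an ergodic invariant probability measure with $h_\mu>0$ and $H_\mu(\cP)<\infty$. Let $\psi=\phi+\sum_it_i\log u_i$ be a finite sum, where $\phi$ is $\omega$-regular, $t_i\in\R$, the $u_i$ are of cusp type, and $\phi,\log u_i\in L^1(\mu)$. Let $m$ be $\psi$-conformal, with $\Supp(\mu)\subset\Supp(m)$, and suppose that $\mu(W)>0$ and $m(W)<\infty$ for some open interval $W$.

Then $h_\mu\le\int\psi\,d\mu$. If $\omega$ satisfies \textup{(S)}, the following are equivalent:
\begin{enumerate}[(i)]
\item $\mu\ll m$;
\item $h_\mu=\int\psi\,d\mu$;
\item $\mu$ and $m$ are equivalent on some open interval $U$ with $\mu(U)>0$;
\item $\mu$ is generated by an induced Markov map for $(f,m)$.
\end{enumerate}
If they hold and $\omega$ is Dini, one can moreover arrange that $d\mu/dm$ is bounded away from zero on $U$ and that $\sum_in_im(U_i)<\infty$.
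\end{thm}

\begin{thm}\label{thm:sharp}
Let $\omega$ be a modulus.
\begin{enumerate}
\item If \textup{(S)} fails, the doubling map has an $\omega$-continuous potential $\psi$ and a fully supported $\psi$-conformal probability measure $m$ such that Lebesgue measure satisfies \textup{(ii)}, but no invariant probability measure satisfies \textup{(i)}. There is also a $C^1$ expanding circle map with $\omega$-continuous derivative and no absolutely continuous invariant probability measure.
\item If \textup{(S)} holds but $\omega$ is not Dini, the doubling map has an $\omega$-continuous $\psi$ and a $\psi$-conformal probability measure $m\sim\Leb$ such that $d\Leb/dm$ has essential infimum zero on every interval.
\item If $\omega(r)$ is not $O(r^\epsilon)$ for any $\epsilon>0$, there are a map $f$ with two diffeomorphic branches and $\omega$-continuous derivative, a finite $\frac12\log|Df|$-conformal measure $m$, and an ergodic invariant probability measure $\mu$ with $\Supp(\mu)\subset\Supp(m)$ and $0<h_\mu=\frac12\int\log|Df|\,d\mu<\infty$, such that $\mu\perp m$.
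\end{enumerate}
\end{thm}

So if, in the setting of \cite{D2}, the H\"older moduli of $Df$ and $\phi$ are replaced by $\omega'$ and $\omega$, the equivalence of (i) and (ii) survives \emph{if and only if} $\omega'$ is dominated by a H\"older modulus and $\omega$ satisfies (S). Without critical points, $\log|Df|$ can be absorbed into $\phi$, and we obtain the cut-off asked about in \cite{O}.

\begin{cor}\label{cor:circle}
Every $C^1$ expanding circle map with $\omega$-continuous derivative has an absolutely continuous invariant probability measure if and only if $\omega$ satisfies \textup{(S)}. In that case the measure is unique and equivalent to Lebesgue measure.
\end{cor}

The inequality in Theorem~\ref{thm:main} and the implication (ii)$\Rightarrow$(i) are Proposition~\ref{prop:core}. Lemmas~\ref{lem:formula}--\ref{lem:dini} give the remaining statements, and Section~\ref{sec:ex} proves Theorem~\ref{thm:sharp}. The arguments of \cite{L,D2,DGT} identify the conditional densities of $\mu$ with an infinite product, which may diverge under (S). We bound a relative entropy instead. The entropy formula controls each of its increments by a difference of two averages of $\psi$, and Pinsker's inequality controls that difference by the increments themselves.

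When $-\psi$ has pressure zero, (ii) says that $\mu$ is an equilibrium state for $-\psi$. For weak cusp maps and $\psi=\phi+t\log|Df|$, the formula $\mathrm{HD}(\mu)=h_\mu/\chi_\mu$ of \cite{D1}, where $\chi_\mu=\int\log|Df|\,d\mu$, turns (ii) into the dimension condition of \cite{D2}. The zero-entropy case of \cite{D2} is treated after Lemma~\ref{lem:block}.

If $f$ is topologically transitive on $\Supp(m)$, at most one measure satisfies (i)--(iv). Indeed, let $\mu,\mu'$ be two, with intervals $U,U'$ as in (iii). Some open set $U\cap f^{-n}(U')$ meets $\Supp(m)$, so $\mu(U')>0$. On $U'$ we have $\mu\ll m\ll\mu'$, so $\mu=\mu'$ by ergodicity.

\section{Proof}

We assume the hypotheses of Theorem~\ref{thm:main}. Write $\cP(x)$ for the branch containing $x$, and $Z_n(x)=\bigcap_{i<n}f^{-i}\cP(f^ix)$ for its \emph{$n$-cylinder}, an open interval on which $f^n$ is a homeomorphism. Since $h_\mu>0$, the measure $\mu$ has no atoms. If an interval $\bigcap_nZ_n(x)$ had positive measure, an iterate of $f$ would map it monotonically into itself, its recurrent points would be periodic, and $\mu$ would be atomic. Thus $|Z_n(x)|\to0$ almost everywhere, and $\cP$ is a generator.

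Let $(Y,F,\omu)$ be the natural extension. Its points are sequences $y=(y_0y_1\ldots)$ with $f(y_{i+1})=y_i$, and $F(y)=(f(y_0)y_0y_1\ldots)$. Put $\Pi y=y_0$. We discard invariant null sets freely.

The first lemma supplies unstable manifolds without using a derivative. That positive entropy keeps cylinders from being cut is an idea of Hofbauer \cite{H} and Keller \cite{K}.

\begin{lem}\label{lem:block}
There are $k\ge1$, a $k$-cylinder $U\subset W$ and $K,c>0$ with the following property. Put $\omega_n=K\omega(e^{-cn})$ and $U_n(y)=Z_{n+k}(y_n)$. The set $A$ of those $y\in\Pi^{-1}U$ for which
$$f^n(U_n(y))=U,\qquad|U_n(y)|\le Ke^{-cn},\qquad\osc(\psi,U_n(y))\le\omega_n$$
for all $n\ge0$ has positive measure.
\end{lem}

\begin{proof}
By the Shannon--McMillan--Breiman theorem for $F^{-1}$, almost surely $\mu(Z_n(y_n))=e^{-nh_\mu+o(n)}$. For a finite measure $\lambda$, the $n$-cylinders $Z$ with $\lambda(Z)>n^2\mu(Z)$ have total $\mu$-measure at most $\lambda(I)/n^2$. By Borel--Cantelli, almost surely
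$$\lambda(Z_n(y_n))\le e^{-nh_\mu/2}\quad\text{for large }n.$$
Apply this to Lebesgue measure and to the measures attached to $\phi$ and the $u_i$. Then the length of $Z_n(y_n)$, and the oscillation on it of $v_i=u_i/(1+u_i)$, decay exponentially, while that of $\phi$ is at most $C\omega(e^{-nh_\mu/2})$. Since $\log u_i$ is integrable,
$$\min(v_i,1-v_i)(y_n)\ge\tfrac12e^{-|\log u_i(y_n)|}=e^{-o(n)}.$$
Hence the oscillation of $\log u_i=\log v_i-\log(1-v_i)$ also decays exponentially, at a rate independent of $y$. As $r\le\omega(r)/\omega(1)$ for $r\le1$, there are $K,c$ such that almost surely, for large $n$,
\begin{equation}\label{eq:late1}
|Z_n(y_n)|\le Ke^{-cn},\qquad\osc(\psi,Z_n(y_n))\le\omega_n.
\end{equation}

Let $\delta(x)$ be the smaller of the $\mu$-measures of the two components of $\cP(x)\setminus\{x\}$. On $I_j$ it is uniformly distributed in $[0,\mu(I_j)/2]$, so $-\int\log\delta\,d\mu=H_\mu(\cP)+1+\log2<\infty$. Thus $\delta(y_n)=e^{-o(n)}$. Now $f$ maps $Z_{n+1}(y_{n+1})$ onto $Z_n(y_n)\cap f(\cP(y_{n+1}))$. If this is not all of $Z_n(y_n)$, then $Z_n(y_n)$ contains the image of a component of $\cP(y_{n+1})\setminus\{y_{n+1}\}$, and invariance gives $\mu(Z_n(y_n))\ge\delta(y_{n+1})$. This is impossible for large $n$, so eventually
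\begin{equation}\label{eq:late2}
f(Z_{n+1}(y_{n+1}))=Z_n(y_n).
\end{equation}

As $k\to\infty$, the probability that \eqref{eq:late1} and \eqref{eq:late2} hold for all $n\ge k$ tends to $1$, and the probability that $Z_k(y_k)\subset W$ tends to $\mu(W)$. So for some $k$ and some $k$-cylinder $U\subset W$, a positive measure set of $y$ satisfies \eqref{eq:late1} and \eqref{eq:late2} for all $n\ge k$ and has $y_k\in U$. For these, $F^{-k}y\in A$.
\end{proof}

The hypotheses on $m$ give $0<m(U)<\infty$.

Positive entropy will not be used again. As in \cite{D2}, it can be replaced by $0<\chi_\mu<\infty$ when $f$ is a cusp map in the strict sense ($Df$ tends to $0$ or $\pm\infty$ at each end of each branch), $\psi=\phi+t\log|Df|$ and $\phi$ is $\omega$-continuous. In that case \cite[Theorem 16]{D1}, as quoted in \cite{D2}, gives for almost every $y$ a neighbourhood of $y_0$ which pulls back diffeomorphically along $y$ to intervals of exponentially decaying length. The oscillation of $\psi$ is estimated as above, and one takes for $U$ a small cylinder compactly contained in such neighbourhoods for a positive measure set of $y$. If $\mu$ is periodic, first subdivide the branches near its repelling orbit so that cylinders shrink to points.

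We next build an increasing sequence of partitions, following \cite{L,D2}. Put
$$e_n(y)=\min\{j\ge n:F^jy\in A\},\qquad J_n(y)=Z_{e_n(y)+k}(y_0).$$
Then $J_n(y)=U_e(F^ey)$ with $e=e_n(y)$. Hence $J_{n+1}(y)\subset J_n(y)$ and
\begin{equation}\label{eq:J}
f(J_{n+1}(y))=J_n(Fy),\qquad|J_n(y)|\le Ke^{-cn},\qquad\osc(\psi,J_n(y))\le\omega_n.
\end{equation}
Let $\eta$ be the partition of $Y$ according to the past itinerary $(\cP(y_i))_{i\ge1}$. Whether $F^jy\in A$ depends only on $\eta(y)$ and $Z_{j+k}(y_0)$. Therefore the sets $\xi_n(y)=\eta(y)\cap\Pi^{-1}J_n(y)$ form a partition $\xi_n$, which cuts each element of $\eta$ into countably many pieces, and $\xi_{n+1}$ refines $\xi_n$.

Let $p_y$ be the projection to $I$ of the conditional measure of $\omu$ on $\eta(y)$, and let $\pi(y)=p_y(\cP(y_0))$. Since $F^{-1}\eta=\eta\vee\Pi^{-1}\cP$ and $\cP$ generates,
\begin{equation}\label{eq:p}
p_y(B)=\pi(y)\,p_{Fy}(f(B))\ \text{ for }B\subset\cP(y_0),\qquad-\int\log\pi\,d\omu=h_\mu.
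\end{equation}

For the next two statements, let $m$ be \emph{any} $\psi$-subconformal measure with $0<m(U)<\infty$. Then $0<m(J_n(y))<\infty$ almost surely. Indeed, $J_n(y)$ is mapped onto $U$ by an iterate of $f$, and it is the $f^j$-image of $J_{n+j}(F^{-j}y)\subset U$ whenever $F^{-j}y\in A$. In both cases $\psi$ is bounded on the intervening intervals. Write $\langle g\rangle_n(y)$ for the $m$-average of a function $g$ over $J_n(y)$, and put
$$L_n(y)=\log\frac{p_y(J_n(y))}{m(J_n(y))}.$$

Let $n<n'$, and let $p,q$ be the normalised restrictions of $p_y,m$ to $J_n(y)$. Partition $J_n(y)$ into the intervals $J_{n'}(y')$, $y'\in\xi_n(y)$, together with a remainder, which is $p$-null. The conditional expectation of $L_{n'}-L_n$ on $\xi_n(y)$ is the relative entropy
$$\mathcal H_{n,n'}(y)=\sum_Jp(J)\log\frac{p(J)}{q(J)}\ge0$$
of this partition. The negative terms of the sum total at least $-1$, so $L_{n'}-L_n$ has integrable negative part. Thus
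$$\Delta_n:=\int(L_{n+1}-L_n)\,d\omu\ge0,\qquad\int\mathcal H_{n,n'}\,d\omu=\sum_{i=n}^{n'-1}\Delta_i.$$

\begin{lem}\label{lem:incr}
For $n\ge0$ and $n'>n$,
\begin{gather}
\Delta_n\le-h_\mu+\int\log\langle e^\psi\rangle_{n+1}\,d\omu,\label{eq:incr}\\
\Big|\int\big(\langle\psi\rangle_n-\langle\psi\rangle_{n'}\big)\,d\omu\Big|\le\omega_n\Big(\frac12\sum_{i=n}^{n'-1}\Delta_i\Big)^{1/2}.\label{eq:pinsker}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:J}, \eqref{eq:p} and subconformality,
$$L_{n+1}-L_n\circ F\le R:=\log\pi+\log\langle e^\psi\rangle_{n+1}.$$
The function $R$ is integrable, because $|\log\langle e^\psi\rangle_{n+1}-\psi\circ\Pi|\le\omega_{n+1}$. Hence $L_n\circ F-L_n\ge(L_{n+1}-L_n)-R$ has integrable negative part. Its integral is then zero, as in \cite{LS}: otherwise the ergodic theorem would give $|L_n\circ F^j|\to\infty$ as $j\to\infty$, contradicting recurrence. So $\Delta_n\le\int R\,d\omu$, which is \eqref{eq:incr}.

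Let $g$ be the $q$-conditional expectation of $\psi$ with respect to the above partition of $J_n(y)$. Its oscillation is at most $\omega_n$. Moreover $\int g\,dq=\langle\psi\rangle_n(y)$, while $\int g\,dp$ is the conditional expectation of $\langle\psi\rangle_{n'}$ on $\xi_n(y)$. By Pinsker's inequality,
$$\Big|\int g\,dq-\int g\,dp\Big|\le\frac{\omega_n}2\sum_J|p(J)-q(J)|\le\omega_n\sqrt{\mathcal H_{n,n'}(y)/2}.$$
Integrating and applying Cauchy--Schwarz gives \eqref{eq:pinsker}.
\end{proof}

\begin{prop}\label{prop:core}
We have $h_\mu\le\int\psi\,d\mu$. If equality and \textup{(S)} hold, then $\mu\ll m$.
\end{prop}

\begin{proof}
By \eqref{eq:incr}, $0\le\Delta_n\le\int\psi\,d\mu-h_\mu+\omega_{n+1}$. Letting $n\to\infty$ proves the inequality.

Assume equality and (S), and set
$$s_j=2^j\omega_{2^j},\qquad D_j=\sum_{2^j\le i<2^{j+1}}\Delta_i.$$
Then $\sum s_j^2<\infty$. Also $\Delta_n\le\omega_{n+1}$, so $D_j\le s_j$. Hoeffding's lemma gives $\log\langle e^\psi\rangle_n\le\langle\psi\rangle_n+\omega_n^2/8$, so \eqref{eq:incr} yields
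$$\Delta_i\le\frac{\omega_{i+1}^2}8+\int\big(\langle\psi\rangle_{i+1}-\psi\circ\Pi\big)\,d\omu.$$
Let $2^l\le i<2^{l+1}$. Since $\langle\psi\rangle_n\to\psi\circ\Pi$ uniformly, we may telescope along $i+1,2^{l+1},2^{l+2},\ldots$ and apply \eqref{eq:pinsker} to each step:
$$\Delta_i\le\frac{\omega_{2^l}^2}8+\sum_{j\ge l}\omega_{2^j}\sqrt{D_j/2}.$$
Summing over these $2^l$ values of $i$,
$$D_l\le\frac{s_l^2}8+\sum_{j\ge l}2^{l-j}s_j\sqrt{D_j/2}\le\frac{s_l^2}8+\sum_{j\ge l}2^{l-j}\Big(\frac{s_j^2}2+\frac{D_j}4\Big).$$
Now sum over $0\le l\le N$, using $D_j\le s_j$ for $j>N$:
$$\sum_{l\le N}D_l\le\frac98\sum_js_j^2+\frac12\sum_{j\le N}D_j+\frac12\sup_js_j.$$
The middle term is absorbed on the left, so $\sum_n\Delta_n<\infty$. By monotone convergence, $\sup_n\mathcal H_{0,n}(y)<\infty$ almost surely.

Let $E$ be compact with $m(E)=0$. Fix a typical $y$, and let $p,q$ be the normalised restrictions of $p_y,m$ to $J_0(y)$. Let $E_n$ be the union of those intervals $J_n(y')$, $y'\in\xi_0(y)$, which meet $E$. Their lengths tend to zero uniformly, so $q(E_n)\to0$, whereas $p(E_n)\ge p(E)$. Coarsening a partition does not increase relative entropy, so
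$$\mathcal H_{0,n}(y)\ge-p(E_n)\log q(E_n)-\log2.$$
Hence $p(E)=0$. Integrating over $y$ gives $\mu(E)=0$, and inner regularity of $\mu$ gives $\mu\ll m$.
\end{proof}

From now on $m$ is again the conformal measure of Theorem~\ref{thm:main}. Conformality implies that preimages of $m$-null sets are $m$-null. In particular, (iv) implies (i). Write $S_n\psi=\sum_{j<n}\psi\circ f^j$.

\begin{lem}\label{lem:formula}
Condition \textup{(i)} implies \textup{(ii)}.
\end{lem}

\begin{proof}
The $n$-cylinders $Z\subset U$ with $\mu(Z)>n^2m(Z)$ have total $m$-measure at most $n^{-2}$. By Borel--Cantelli and (i), $\mu$-almost every $x\in U$ satisfies $\mu(Z_n(x))\le n^2m(Z_n(x))$ for large $n$. Almost every $y\in\Pi^{-1}U$ has $F^ny\in A$ for infinitely many $n$. For these $n$, conformality gives
$$m(Z_{n+k}(y_0))\le m(U)\exp\Big(-S_n\psi(y_0)+\sum_{j\le n}\omega_j\Big).$$
As $\omega_j\to0$, the theorems of Birkhoff and Shannon--McMillan--Breiman give $h_\mu\ge\int\psi\,d\mu$. The reverse inequality is in Proposition~\ref{prop:core}.
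\end{proof}

\begin{lem}\label{lem:equiv}
Under \textup{(S)}, condition \textup{(ii)} implies \textup{(iii)} for the interval $U$ of Lemma~\ref{lem:block}. Condition \textup{(iii)} implies \textup{(i)}.
\end{lem}

\begin{proof}
Assume (ii), so that $\mu\ll m$. Suppose $E\subset U$ has $\mu(E)=0<m(E)$. The set $E'=\bigcup_{n\ge0}f^{-n}E$ is $\mu$-null and $f^{-1}E'\subset E'$. The measure $m'=m|_{E'}$ is subconformal, since for $B$ in a branch
$$m'(f(B))=m\big(f(B\cap f^{-1}E')\big)=\int_{B\cap f^{-1}E'}e^\psi\,dm\le\int_Be^\psi\,dm'.$$
Also $0<m'(U)<\infty$. Proposition~\ref{prop:core}, applied to $m'$, gives $\mu\ll m'$. This is absurd, as $m'$ is carried by a $\mu$-null set.

Now assume (iii) for some interval $U$, and let $m(E)=0$. Then $\mu(U\cap f^{-n}E)=0$ for all $n$, so $\mu(E)=0$ by ergodicity.
\end{proof}

The next lemma uses a standard lifting argument; compare \cite{P}.

\begin{lem}\label{lem:markov}
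Under \textup{(S)}, condition \textup{(ii)} implies \textup{(iv)}, with $\Pi_*(\omu|_A)\le\nu\le\mu$.
\end{lem}

\begin{proof}
Call $n\ge1$ \emph{good} for $x\in U$ if $f^n$ maps $Z_{n+k}(x)$ onto $U$ and $|f^{n-j}(Z_{n+k}(x))|\le Ke^{-cj}$ for $0\le j\le n$. Let $R(x)$ be the least good time and let $G=f^R$. The function $R$ is constant on each cylinder $Z_{R(x)+k}(x)$, and these disjoint cylinders are the $U_i$. If $y_0\in U$ and $F^ny\in A$ with $n\ge1$, then $n$ is good for $y_0$. So the $U_i$ cover $U$ up to a $\mu$-null set, which is $m$-null by Lemma~\ref{lem:equiv}.

If $n$ is good for $x$, $0<i<n$ and $f^i(x)\in U$, then $n-i$ is good for $f^i(x)$. Hence the first return time $r(y)$ of $y\in A$ to $A$ equals $\sum_{l<s(y)}R(G^ly_0)$ for some $s(y)\geq1$. Define
$$\nu(B)=\int_A\sum_{l<s(y)}1_B(G^ly_0)\,d\omu(y).$$
The first return map preserves $\omu|_A$, so $\nu$ is $G$-invariant. Kac's formula $\mu(B)=\int_A\sum_{j<r(y)}1_B(f^jy_0)\,d\omu$ shows that $\nu$ generates $\mu$ and that $\Pi_*(\omu|_A)\le\nu\le\mu\ll m$.
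\end{proof}

\begin{lem}\label{lem:dini}
If $\omega$ is Dini and $\mu\ll m$, then $\Pi_*(\omu|_A)\ge\kappa\,m|_U$ for some $\kappa>0$.
\end{lem}

\begin{proof}
Put $\Omega=\sum\omega_n<\infty$. Let $A_n$ be the set of $y$ such that $y_n\in U_n(y')$ for some $y'\in A$. These sets decrease to $A$. Let $\mathcal G_n$ be the family of cylinders $U_n(y')$, $y'\in A$, which lie in $U$. Their total $\mu$-measure is at least $\omu(A\cap F^nA)$, whose upper limit is at least $\omu(A)^2$ by ergodicity.

Approximating $\rho=d\mu/dm$ in $L^1(m|_U)$ by uniformly continuous functions shows that $\sum_{J\in\mathcal G_n}\int_J|\rho-\mu(J)/m(J)|\,dm\to0$. On $J\in\mathcal G_n$ the oscillation of $S_n\psi$ is at most $\Omega$. So, for $B\subset U$,
\begin{align*}
\omu(A_n\cap\Pi^{-1}B)&\ge\sum_{J\in\mathcal G_n}\mu(J\cap f^{-n}B)=\sum_{J\in\mathcal G_n}\mu(J)\frac{m(J\cap f^{-n}B)}{m(J)}+o(1)\\
&\ge e^{-\Omega}\,\omu(A\cap F^nA)\,\frac{m(B)}{m(U)}+o(1).
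\end{align*}
Take the upper limit as $n\to\infty$.
\end{proof}

In the Dini case we thus have $\mu\ge\nu\ge\kappa m$ on $U$, and $\kappa\sum n_im(U_i)\le\sum n_i\nu(U_i)=1$. This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:circle}]
Necessity of (S) is Theorem~\ref{thm:sharp}(1). Assume (S). Cutting the circle at the preimages of a fixed point gives a piecewise monotone map for which $\Leb$ is conformal, with $\omega$-continuous potential $\psi=\log|Df|$. By uniform continuity, $e^{-S_n\psi}=|Z|e^{o(n)}$ uniformly on $n$-cylinders $Z$, so $-\psi$ has pressure zero. As $f$ is expanding, there is an ergodic equilibrium state $\mu$, and $h_\mu=\int\psi\,d\mu>0$. By Theorem~\ref{thm:main}, $\mu\ll\Leb$, and the two are equivalent on an interval. An iterate of $f$ maps that interval onto the circle, so $\Leb\ll\mu$. Uniqueness follows from ergodicity.
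\end{proof}

\section{Examples}\label{sec:ex}

Notation is now local to each proof, and $C,c$ denote positive constants which may change from line to line.

The first potential is a uniformly convergent series of coboundaries, with coefficients taken from differences of $\omega$. Such series are used for Liv\v{s}ic's theorem in \cite{JZ}, following Zinsmeister, Morris and Bousch. Here the transfer functions are chosen to be almost independent, so that Kakutani's theorem \cite{Ka} applies, as it does to the product potentials of \cite{CDLS}. That theorem says that two product measures with equivalent factors are equivalent if the squared Hellinger distances between the factors are summable, and mutually singular otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1) and (2)]
Let $T$ be the doubling map. For $k\ge1$ put $N=N_k=2^k$. Fix a dyadic interval $B$ of length $1/(8N)$, and set
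\begin{gather*}
b(x)=\max\big(0,1-8N\,\mathrm{dist}(x,B)\big),\qquad w(i)=\max\big(0,1-|i-6N|/N\big),\\
v_k=\max_{i\ge0}\ w(i)\,b\circ T^i.
\end{gather*}
Then $0\le v_k\le1$ and $|v_k\circ T-v_k|\le1/N$. Also $v_k$ has period $2^{-5N}$ and Lipschitz constant at most $4N2^{7N}$.

A union bound gives $\Leb(v_k=0)\ge1/4$. Let $X$ count the $i\in[11N/2,13N/2)$ with $T^ix\in B$. Then $\int X=1/8$, and $\Leb(B\cap T^{-j}B)\le|B|(2^{-j}+|B|)$ gives $\int X^2\le4\int X$. By Cauchy--Schwarz, $\Leb(v_k\ge1/2)\ge\Leb(X\ge1)\ge1/32$.

Let $\tilde v_k$ be obtained by averaging $v_k$ over the dyadic intervals of generation $10N$. It depends only on the binary digits $5N+1,\ldots,10N$, and these blocks of digits are disjoint for different $k$. Moreover $\sum\|v_k-\tilde v_k\|_\infty<\infty$, so $\mathrm{Var}(\tilde v_k)\ge c$ for large $k$.

\emph{The potential.} Put $r_k=2^{-10N_k}$ and $\eta_k=\omega(r_k)-\omega(r_{k+1})$. Call $k$ \emph{active} if $\eta_k\ge4^{-k}$. Let $\epsilon_k=\min(1/10,N_k\eta_k)$ for active $k$, and $\epsilon_k=0$ otherwise. We have
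$$\epsilon_k\le N_k\omega(r_k)=\sum_{j\ge k}2^{k-j}N_j\eta_j,$$
and $N_j\eta_j\le\epsilon_j+2^{-j}$ whenever $\epsilon_j<1/10$. By Young's convolution inequality, $\sum\epsilon_k^2<\infty$ if and only if (S) holds, and $\sum\epsilon_k<\infty$ if and only if $\omega$ is Dini. Define
$$\psi=\log2+\sum_k\epsilon_k(v_k\circ T-v_k).$$
The series converges uniformly, $|\psi-\log2|\le1/10$, and $\int\psi\,d\Leb=\log2=h_\Leb$.

\emph{The conformal measure.} The probability measure $m_n$ with density proportional to $\exp\sum_{k\le n}\epsilon_kv_k$ is conformal for the $n$th partial sum of $\psi$. Conformality of $m$ for $\psi$ is equivalent to
$$\int g\,dm=\int\sum_{Tz=x}e^{-\psi(z)}g(z)\,dm(x)\quad\text{for continuous }g,$$
so any weak limit point $m$ of $(m_n)$ is $\psi$-conformal. Let $\tilde m$ be the product measure in which the $k$th block of digits has density proportional to $e^{\epsilon_k\tilde v_k}$, the first ten digits being uniform. Since $\sum\|v_k-\tilde v_k\|_\infty<\infty$, we have $C^{-1}\tilde m\le m\le C\tilde m$. In particular, a dyadic interval $Q$ of generation $n$ satisfies
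\begin{equation}\label{eq:Q}
|\log(2^nm(Q))|\le C+\sum_{k:\,5N_k<n}\epsilon_k\le C+\log n.
\end{equation}
So $m$ is non-atomic and fully supported. For large $k$, the squared Hellinger distance between the $k$th factors of $\tilde m$ and $\Leb$ is comparable to $\epsilon_k^2$. Hence $m\sim\Leb$ if (S) holds, and $m\perp\Leb$ otherwise.

\emph{Regularity.} Let $J$ be an interval, and let $s$ be either $|J|$ or $m(J)$. We claim that $\osc(\psi,J)\le C\omega(s)$. The $k$th term of the series is bounded by $\eta_k$, so the terms with $r_k\le s$ contribute at most $2\omega(s)$. Let $a$ be the largest active index with $r_a>s$; if there is none, we are done. The remaining terms contribute at most $\Theta=CN_a2^{7N_a}|J|$. Choose $n$ with $|J|/4\le2^{-n}\le|J|/2$, so that $J$ contains a dyadic interval of generation $n$.

If no active $a'>a$ has $5N_{a'}<n$, then \eqref{eq:Q} gives $|J|\le C2^as$. By concavity $\omega(s)\ge s\,\omega(r_a)/r_a\ge4^{-a}2^{10N_a}s$, so $\Theta\le C\omega(s)$. If there is such an $a'$, then $r_{a'}\le s$, $|J|\le4\cdot2^{-5N_{a'}}$ and $N_a\le N_{a'}/2$. Hence $\Theta\le CN_{a'}2^{-3N_{a'}/2}\le C4^{-a'}\le C\omega(s)$. The claim follows. Taking $s=|J|$ shows that $\psi$ is $\omega$-continuous.

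\emph{Conclusion of \textup{(1)}.} Suppose (S) fails and $\nu\ll m$ is an invariant probability measure. As in Lemma~\ref{lem:formula}, and by \eqref{eq:Q}, $\nu$-almost every $x$ has $\nu(Z_n(x))\le n^2m(Z_n(x))\le Cn^32^{-n}$ for large $n$. Thus $h_\nu\ge\log2$, so $\nu=\Leb$, contradicting $m\perp\Leb$.

Let $H(x)=m([0,x])$ and $f=H\circ T\circ H^{-1}$. By conformality, $f$ is a $C^1$ circle map with $Df=e^{\psi\circ H^{-1}}>1$. The claim with $s=m(J)$ shows that $Df$ is $\omega$-continuous. Since $H_*m=\Leb$, the map $f$ has no absolutely continuous invariant probability measure.

\emph{Conclusion of \textup{(2)}.} For large $k$, we have $\max\tilde v_k-\tilde v_k\ge1/4$ on a set of Lebesgue measure at least $1/4$. So the density of the $k$th factor of $\tilde m$ has maximum at least $e^{c\epsilon_k}$. Choose maximising digits in successive blocks. As $\sum\epsilon_k=\infty$, this produces, inside any given interval, dyadic intervals $Q$ with $m(Q)/|Q|$ arbitrarily large.
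\end{proof}

For the last example we first construct a Jacobian on the shift, and then realise its square as a derivative by inserting gaps in the manner of Denjoy.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
Choose integers $1\le b_1<b_2<\cdots$ such that, with $M_k=8^kb_k$ and $n_k=2b_k+2M_k+3$,
\begin{equation}\label{eq:bk}
4^{-b_k}\le\omega(e^{-5n_k}).
\end{equation}
This is possible because, for each $\epsilon>0$, there are arbitrarily small $r$ with $\omega(r)\ge r^\epsilon$: given $k$, take $\epsilon$ and then $r$ small, and take $b_k$ maximal with $e^{-5n_k}\ge r$. Let $(p_b)_{b\ge0}$ be the probability vector proportional to $2^{-b}+\sum_k2^{-k}b_k^{-1}1_{b=b_k}$. Then $p_b\ge2^{-b}/3$, $p_{b_k}\ge2^{-k}/(3b_k)$ and $\bar b:=\sum(b+1)p_b<\infty$.

\emph{Two measures.} Let $\sigma$ be the shift on $\Sigma=\{0,1\}^{\mathbb N}$. A \emph{letter} of \emph{type} $b\ge0$ and \emph{sign} $s\in\{0,1\}$ is an occurrence of the word $10^{2b+s}$ followed by a $1$ (which starts the next letter). In a sequence of letters with types $\tau_i$, say that the $j$th is \emph{linked} to the $i$th if $i<j$ are consecutive occurrences of some type $b_k$ and $\sum_{i<l\le j}(\tau_l+1)\le M_k$.

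Draw types independently with law $(p_b)$. Given the types, draw signs independently: fairly for letters linked to an earlier letter, and with law $\beta=(\frac13,\frac23)$ for the others. With index set $\{0,1,\ldots\}$ this defines a probability measure $m_1$ on the cylinder $[1]$. With index set $\Z$, keeping only the letters of non-negative index, it defines a probability measure $\nu$ on $[1]$. The latter is invariant and ergodic for the first return map, being a factor of an independent process, and has mean return time at most $2\bar b$. Let $\mu$ be the ergodic $\sigma$-invariant probability measure it generates. Define $m$ by $m(0^jB)=2^{-j}m_1(B)$ for $B\subset[1]$, $j\ge0$, and $m(\{0^\infty\})=0$. It is non-atomic, fully supported and of mass $2$.

Consider the first letter of type $b_k$ with non-negative index. Under $m_1$, the signs of these letters are independent with law $\beta$. In the two-sided process, Wald's identity bounds by $2\bar b/p_{b_k}$ the mean of the sum which decides whether this letter is linked to an earlier one. So it fails to be linked with probability at most $6\bar b\,4^{-k}$. By Borel--Cantelli, the frequency of the sign $1$ among these letters is $1/2$ under $\nu$, whereas it is $2/3$ under $m_1$. Hence $\nu\perp m_1$ and $\mu\perp m$.

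\emph{The Jacobian.} Set $u=2$ on $[0]$ and $u(10^\infty)=0$. If $x$ starts with a letter $(b,s)$, set
$$u(x)=\frac{2^{-2b-s}}{p_b\,\beta(s)}\,\theta(x),$$
where $\theta(x)=2\beta(s')$ if a letter of sign $s'$ is linked to the first letter, and $\theta(x)=1$ otherwise. Then $4^{-b}/2\le u(x)\le12\cdot2^{-b}$, so $\log u\in L^1(\mu)$. Prefixing a letter to an $m_1$-random sequence affects only the letter which becomes linked to it, if there is one, whose sign law changes from $\beta$ to fair. Therefore $m(\sigma B)=\int_Bu\,dm$ for $B\subset[0]$ and for $B\subset[1]$.

Let $\Psi$ be the sum of $\log u$ up to the first return to $[1]$, and let $d_n$ be the number of distinct types among the first $n$ letters. Almost surely $d_n=o(n)$. The $\nu$-measure of the cylinder of these $n$ letters agrees with its $m_1$-measure up to a factor $C^{\pm d_n}$, since only the first letter of each type is treated differently. The same holds for $e^{-S_n\Psi}$, the sum being taken along the first return map, since only the last letter of each type can have a link leaving the cylinder. The letter partition has finite entropy, so the Shannon--McMillan--Breiman theorem gives $h_\nu=\int\Psi\,d\nu$. This is positive because the types are independent. By Abramov's formula, $h_\mu=\int\log u\,d\mu>0$.

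\emph{The map.} For a finite word $w$ put $\ell_w=m([w])^2$. Among words which start with $1$ and contain $j+1$ ones, each has $m([w])\le(2/3)^j$, and the sum of the $m([w])$ is the mean length of a letter, at most $2\bar b$. Prefixing a $0$ divides $\ell_w$ by $4$. Hence $\sum\ell_w<\infty$. Embed $\Sigma$, in lexicographic order, as a Lebesgue-null Cantor set in $I=[0,\sum\ell_w]$, with a gap $G_w$ of length $\ell_w$ between $w01^\infty$ and $w10^\infty$. Let $I_0,I_1$ be the interiors of the convex hulls of $[0]$ and $[1]$.

For non-empty $w$, let $o_w$ and $S_w$ be the oscillation and supremum of $u^2$ on $[w]$, and put $\delta_w=\ell_{\sigma w}/(2S_w)$. We claim that
\begin{equation}\label{eq:ow}
o_w\le C\omega(\delta_w).
\end{equation}
If $w=10^n$, then $o_w\le S_w\le288\cdot2^{-n}$ and $\ell_{\sigma w}=4^{1-n}$, so $\delta_w\ge2^{-n}/144$, and \eqref{eq:ow} follows from concavity. For other $w$ we have $o_w=0$, unless $w$ starts with a letter of type $b_k$ and $|w|<n_k$. In that case $o_w\le144\cdot4^{-b_k}$. Also $u\le12$ gives $\ell_{\sigma w}\ge4\cdot144^{1-|w|}$, so $\delta_w\ge e^{-5n_k}$, and \eqref{eq:ow} follows from \eqref{eq:bk}.

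Extend $g=u^2$ from the Cantor set to each gap $G_w$, $w\neq\emptyset$, as follows. The number $\gamma=\ell_{\sigma w}/\ell_w$ is the square of the $m$-average of $u$ over $[w]$, so it lies between the extremes of $u^2$ on $[w]$. Hence $\vartheta:=\delta_w/\ell_w=\gamma/(2S_w)\le1/2$. Let $a,a'>0$ be the values of $g$ at the ends of $G_w$. Make $g$ continuous, affine on the two end pieces of length $\delta_w$, and equal between them to
$$\gamma'=\frac{\gamma-\vartheta(a+a')/2}{1-\vartheta}.$$
Then $\gamma'>0$, $|\gamma'-\gamma|\le o_w$, and $g$ has mean $\gamma$ on $G_w$. On this gap, $g$ has oscillation at most $2o_w$ and slope at most $2o_w/\delta_w$. By \eqref{eq:ow} and concavity, $g$ is $\omega$-continuous on the closed gaps, with a uniform constant. Two points of the Cantor set with longest common prefix $w$ are at least $\ell_w\ge\delta_w$ apart, and their values differ by at most $o_w$. Passing through at most two gap endpoints, we see that $g$ is $\omega$-continuous on $I_0$ and on $I_1$. It is positive there, since $10^\infty$ is an endpoint of $I_1$.

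On each of $I_0,I_1$, let $f$ be the primitive of $g$ which vanishes at the left endpoint. Then $f$ maps $G_w$ onto $G_{\sigma w}$ and acts as $\sigma$ on the Cantor set, where $|Df|^{1/2}=u$. So $f$, $m$ and $\mu$ have the required properties.
\end{proof}

\end{document}
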